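\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Fp}{\mathbf{p}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
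\newcommand{\De}{\Delta}
\newcommand{\trn}{|\!|\!|}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Magnetized Vlasov-Poisson System]{Dispersion and Modified Scattering for the Vlasov-Poisson System in a Uniform Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A uniform magnetic field confines charged particles in two directions and lets them disperse only in the third. The self-consistent electric field of a finite cloud is then not integrable in time, and its component along the magnetic field causes a loss of derivatives. This paper determines the large-time behavior of the three-dimensional magnetized Vlasov-Poisson system, with either sign of the Coulomb force, for small axisymmetric data of Gevrey index below two and with nonvanishing canonical angular momentum. We prove that the line density decays at the optimal rate $1/t$, and that the transverse distribution is asymptotic to a solution of the nonlinear finite Larmor radius equation evaluated at time $\log t$. The proof combines an $SL_2(\R)$-invariant bound on the density seen along a Larmor orbit with a time-dependent Gevrey norm adapted to the flow.
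\end{abstract}

\maketitle
\thispagestyle{empty}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem}

A collisionless cloud of charged particles in a constant magnetic field $B$ is described by the magnetized Vlasov-Poisson system
\begin{align}
&\pa_t f+v\cdot\na_x f+(E+v\times B)\cdot\na_v f=0,\label{eq1}\\
&E=\na_x\phi,\qquad \phi=-\frac{\mu}{4\pi|x|}\ast\rho,\qquad \rho=\int_{\R^3}f\,dv,\label{eq2}\\
&f(1,x,v)=f_0(x,v).\label{eq3}
\end{align}
Here $f=f(t,x,v)\geq0$ with $x,v\in\R^3$, and $\mu=1$ or $\mu=-1$ corresponds to a repulsive or an attractive force. The system is autonomous, and it is convenient to prescribe the data at $t=1$. After a rotation and a rescaling $f\mapsto\la^{-1}f(\la t,x,v/\la)$, every nonzero field becomes $B=(0,0,2)$, which we assume from now on.

For $B=0$ the behavior of small solutions is well understood. Bardos and Degond \cite{BD} proved that the density decays like $t^{-3}$. Modified scattering was established in \cite{CK,IPWW} and refined in \cite{BV}. There are parallel results for external potentials that enhance the dispersion \cite{BVV,Hu}. In these works the asymptotic dynamics is an explicit correction of the linear trajectories.

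For $B\neq0$, propagation of moments and global regularity were obtained by Rege \cite{Re}; see \cite{BGIJ} for variable fields. These results give no decay in time. Singular limits have also been studied, in particular the finite Larmor radius limit \cite{FS}, whose effective equation in two dimensions was identified by Bostan, Finot and Hauray \cite{BFH}. To our knowledge, neither decay rates nor asymptotics as $t\to\infty$ were known for \eqref{eq1}--\eqref{eq3}, even for small symmetric data.

Two features separate this problem from the unmagnetized one.
\begin{itemize}
\item The cloud becomes a filament of length $t$, and its transverse field is of size $1/t$. The transverse motion therefore remains nonlinear for all time.
\item Along the filament the Coulomb force acts like a short-range force in one dimension. Already for the one-dimensional screened Vlasov-Poisson system, the stability of vacuum was left open in \cite{IRW} and was settled by Wei \cite{We} for Gevrey-$2$ data.
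\end{itemize}
In this paper we solve the problem for axisymmetric hollow beams.

\subsection{Main results}

Write $x_\perp=x_1+ix_2$ and $v_\perp=v_1+iv_2$, and introduce
\begin{equation}\label{var}
z=e^{it}x_\perp,\qquad u=e^{it}(v_\perp+ix_\perp),\qquad q=\frac{x_3}{t},\qquad w=tv_3-x_3 .
\end{equation}
This change of variables has unit Jacobian. With $\ze=(z,u)\in\C^2=\R^4$, the canonical angular momentum is
\[
\ell=x_1v_2-x_2v_1+|x_\perp|^2=\operatorname{Im}(\bar zu)=:\ell(\ze).
\]
It vanishes exactly when the Larmor circle of the particle meets the $x_3$-axis. A function is called axisymmetric if it is invariant under the simultaneous rotations of $x_\perp$ and $v_\perp$, or equivalently of $z$ and $u$.

\begin{theorem}\label{thm.1}
Let $\mu=\pm1$, $1<s_0<s<2$, $L\geq1$, $\ell_0>0$ and $0<\ka<1$. There are $\eps_0>0$ and $C>0$ with the following property. Let $f_0\geq0$ be axisymmetric, and assume that for some $0<\eps\leq\eps_0$,
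\begin{equation}\label{data}
\operatorname{supp}f_0\subset\{|x|+|v|\leq L,\ |\ell|\geq\ell_0\},\qquad
\|\na^n_{x,v}f_0\|_{\infty}\leq\eps L^n n!^{s_0}\quad(n\geq0).
\end{equation}
Then \eqref{eq1}--\eqref{eq3} has a unique global smooth solution, and for all $t\geq1$ and $x\in\R^3$,
\begin{align}
&\int_{\R^2}\rho\,dx_\perp\leq\frac{C\eps}{t},\qquad \rho\leq\frac{C\eps}{t}(1+\eps\log t)^2,\label{thm.1.1}\\
&|E_\perp|\leq\frac{C\eps}{t}\min\Big\{\frac1{|x_\perp|},\,1+\eps\log t\Big\}+\frac{C\eps}{t^{2-\ka}},\qquad |E_3|\leq\frac{C\eps}{t^{2-\ka}},\label{thm.1.2}\\
&|\pa_{x_\perp}^\al(t\pa_{x_3})^k\rho|\leq C\eps\,n!^s\,t^{-1+\ka n},\qquad n=|\al|+k\geq1.\label{thm.1.3}
\end{align}
Every characteristic $(x(t),v(t))$ starting in $\operatorname{supp}f_0$ satisfies
\begin{gather}
|x_\perp|+|v_\perp|\leq C(1+\eps\log t),\qquad|v_3|\leq C,\qquad|x_3-tv_3|\leq Ct^\ka,\label{thm.1.4}\\
\int_t^{t+1}\big(\rho+|E|+|\na_xE|\big)(\tau,x(\tau))\,d\tau\leq\frac{C\eps}{t}.\label{thm.1.5}
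\end{gather}
\end{theorem}

To describe the asymptotics, set $h(t,\ze,q,w)=f(t,x,v)$. The free transverse flow is the isometry
\[
\CO_\theta\ze=\big(z_\theta(\ze),\,-z\sin\theta+u\cos\theta\big),\qquad z_\theta(\ze)=z\cos\theta+u\sin\theta .
\]
We define the transverse distribution and its profile by
\[
m(t,\ze,q)=\int_\R h(t,\ze,q,w)\,dw,\qquad P(t,\ze,q)=m(t,\CO_t\ze,q).
\]
The limiting equation, for $G=G(\si,\ze)$, is
\begin{equation}\label{lim}
\begin{gathered}
\pa_\si G+\CU[G]\cdot\na_\ze G=0,\qquad \CU[G]=(-\na_u\Psi,\na_z\Psi),\\
\Psi=\frac{\mu}{2\pi}\log\max\{|z+iu|,|z-iu|\}\ast_\ze G .
\end{gathered}
\end{equation}
Up to a linear change of variables, this is the finite Larmor radius equation of \cite{BFH}.

\begin{theorem}\label{thm.2}
Under the assumptions of Theorem \ref{thm.1}, for each $q\in\R$ there is a solution $G_q(\si)$, $\si\geq0$, of \eqref{lim} such that
\begin{equation}\label{thm.2.1}
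\|P(t,\cdot,q)-G_q(\log t)\|_{L^1(\R^4)}\leq C\eps\,t^{-1+\ka},\qquad t\geq1,
\end{equation}
with $C$ independent of $q$. The function $G_q(\si)$ is nonnegative, axisymmetric, compactly supported in $\{|\ell|\geq\ell_0\}$, and bounded by $C\eps$ in $L^1\cap L^\infty$. It is transported by the flow of $\CU[G_q]$, which is locally Lipschitz on $\{|\ell|>\ell_0/2\}$. In particular, $t\int\rho(t,x_\perp,tq)\,dx_\perp$ converges to the conserved mass of $G_q$, uniformly in $q$.
\end{theorem}

\begin{remark}
The rate of the line density is optimal, since the mass is conserved and $|x_3|\leq Ct$ on the support. The condition on $\ell$ holds for some $\ell_0>0$ whenever $|v_\perp|<|x_\perp|$ on $\operatorname{supp}f_0$. No symmetry in the gyrophase is assumed. In the variables \eqref{var}, the system coincides with the Vlasov-Poisson system in the potential $|x_\perp|^2/2$, so both theorems also hold for partial harmonic confinement.
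\end{remark}

\begin{remark}
Theorem \ref{thm.2} is a kinetic counterpart of modified scattering to a resonant system, known for Schr\"odinger equations from \cite{HPTV,HT}. The profile follows a nonlinear evolution equation in the time $\log t$, rather than an explicit correction of the free flow.
\end{remark}

\begin{remark}\label{rem.open}
We do not treat data without axial symmetry or data whose support meets $\{\ell=0\}$. For such data we do not know a substitute for Lemma \ref{lem.av} that is uniform in time. We also do not claim that the logarithms in \eqref{thm.1.1}, \eqref{thm.1.2} and \eqref{thm.1.4}, or the restriction $s_0<2$, are necessary.
\end{remark}

\subsection{Strategy of the proof}

In the variables \eqref{var}, the system reads
\begin{equation}\label{eq.h}
\begin{gathered}
\pa_th+u\cdot\na_zh+(-z+t^{-1}F)\cdot\na_uh+t^{-2}w\,\pa_qh+t^{-1}V\pa_wh=0,\\
(F,V)=\mu(\na_z,\pa_q)\CG R,\qquad R=\int h\,du\,dw,\qquad\CG=(\De_z+t^{-2}\pa_q^2)^{-1},
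\end{gathered}
\end{equation}
and $\rho=t^{-1}R$, $E_\perp=t^{-1}e^{-it}F$, $E_3=t^{-2}V$. The datum $h_1=h|_{t=1}$ is supported in $\{|\ze|,|q|,|w|\leq L_0\}$ with $L_0=3L$. By axisymmetry, $F$ is parallel to $z$, so $\ell$ is constant along every characteristic. Hence $\ell_0\leq|\ell|\leq\ell_1:=L_0^2$ on the support of $h$.

We label the particles by the initial value $\om\in[-L_0,L_0]$ of $w$, as in the multiphasic formulation of \cite{Gr,BEH}. Let
\[
\Omega=\{X=(\ze,q)\in\R^5:\ |\ell(\ze)|>\ell_0/2\}.
\]
Let $(Y_t^\om(X),w_t^\om(X))$ be the characteristic of \eqref{eq.h} starting from $(X,\om)$, and put $J=\det\na_XY_t^\om$. The map $Y_t^\om$ preserves $\ell$ and differs from a linear isometry by a bounded amount, so it is a proper map of $\Omega$ to itself. As long as $J$ stays positive, it is a local diffeomorphism properly homotopic to the identity, hence a diffeomorphism of $\Omega$. We then define
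\[
g(t,Y_t^\om(X),\om)=h_1(X,\om)/J,\qquad W(t,Y_t^\om(X),\om)=w_t^\om(X),\qquad\widetilde W=W-\om .
\]
With $b=(u,\,-z+t^{-1}F,\,t^{-2}W)$ and $D=\pa_t+b\cdot\na_X$, these satisfy
\begin{equation}\label{eq.g}
Dg=-t^{-2}g\,\pa_qW,\qquad D\widetilde W=t^{-1}V,\qquad m=\int g\,d\om,\qquad R=\int g\,du\,d\om .
\end{equation}
We use two further unknowns, $\xi=(\xi_z,\xi_u)\in\R^4$ and $r$, defined by
\begin{gather}
D\xi=(\xi_u,-\xi_z)+t^{-1}\big(0,\ \na_zF\,\xi_z+\pa_qF\big),\qquad\xi|_{t=1}=0,\label{eq.xi}\\
r=\pa_qg+\dv_\ze(g\xi).\label{def.r}
\end{gather}

Fix
\[
\ga=\frac1s-\frac12\in\Big(0,\frac12\Big),\qquad\de=\frac18\min\{\ga,\ka\}.
\]
For a vector $e=(e_z,e_u,e_q)$ set $e_\ze=(e_z,e_u)$, $\pi e=(e_z,0,e_q)$ and
\[
|e|_t=\max\{t^\de|e_\ze|,\ t^{3\de}|e_q|\}.
\]
Given $(t,X,\om)$, let $e(\tau)$ solve the linearized equation $\dot e=(\na_Xb)\,e$ along the characteristic through $(t,X,\om)$, with $e(t)=e$. The adapted norm of $e$ at this point is
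\begin{equation}\label{def.ad}
\trn e\trn=\sup_{1\leq\tau\leq t}\Big(\frac t\tau\Big)^{\de/2}\max\Big\{|\pi e(\tau)|_\tau,\ \frac12|e(\tau)|_\tau\Big\}.
\end{equation}
For $\psi=\psi(t,X,\om)$, we view $\na^n_X\psi$ as an $n$-linear form and put
\[
|\na^n\psi|_*=\sup_{\trn e_i\trn\leq1}|\na^n_X\psi[e_1,\dots,e_n]|,\qquad[\psi]_n(t)=\sup_{X\in\Omega,\,|\om|\leq L_0}|\na^n\psi|_*.
\]
For a function $\varphi(t,z,q)$, the quantity $[\varphi]_n$ is defined in the same way, with vectors $e_i=\pi e_i$, $|e_i|_t\leq1$, and with the supremum over $\R^3$. For $p\in\R$ let
\begin{equation}\label{def.norm}
\|\psi\|_p=\sum_{n\geq0}(n+1)^p\frac{[\psi]_n}{n!^s},\qquad\|\psi\|_p^\circ=\sum_{n\geq1}(n+1)^p\frac{[\psi]_n}{n!^s}.
\end{equation}
The energy and dissipation functionals are
\begin{align*}
\CE(t)&=[g]_0+t^{\de/4}\|g\|_0^\circ+t^{\ga-1}\|\widetilde W\|_{s-1}+t^{-\de/4}\|r\|_{-s}+t^{-\de/2}\|\xi\|_{-1},\\
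\CD(t)&=t^{\de/4}\|g\|_1^\circ+t^{\ga-1}\|\widetilde W\|_{s}+t^{-\de/4}\|r\|_{1-s}+t^{-\de/2}\|\xi\|_{0},
\end{align*}
and we set
\[
\CX(T)=\sup_{1\leq t\leq T}\CE(t)+\int_1^T\CD(t)\,\frac{dt}t .
\]
Theorem \ref{thm.1} will follow by continuity from the inequality
\begin{equation}\label{est.X}
\CX(T)\leq C_0\big(\eps+\CX(T)^2\big).
\end{equation}

\subsection{Difficulties and ideas}

The first difficulty is the loss of derivatives. At longitudinal frequencies below $t$, the field $V$ is one derivative rougher than $R$, and $g$ is in turn one derivative rougher than $W$. Since the weight $|e|_t$ depends on time, the radius of regularity in \eqref{def.norm} decreases, and this produces the dissipation $\CD$. The loss is absorbed by splitting the derivatives according to whether $(n+1)^s\leq t$ or not. Decreasing weights that create dissipation, and time-frequency splittings, were used for the Vlasov-Poisson-Boltzmann system in \cite{DYZ}. Decreasing Gevrey radii are used for the Euler equations in \cite{KV} and for Landau damping in \cite{BMM}. The balance between the two bounds for $V$, which singles out the index $2$, is due to Wei \cite{We} in the one-dimensional problem.

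The second difficulty is absent in one dimension. The transverse flow may stretch vectors at the rate $t^{-1}|\na_zF|$, and we can only afford a stretching by a small power of $t$. However, $\na_zF$ is as large as $R$, and the available bound on $R$ grows like $\log^2t$, because the transverse velocities may grow. We show that the average of $R$ over a Larmor orbit is controlled by the mass and the maximum of the distribution, whatever the size of its support (Lemma \ref{lem.av}).

Thirdly, an averaged bound usually costs a constant factor in the linearized flow. On derivatives of order $n$ this becomes a factor $C^n$, which would prevent the Gevrey estimate from closing. The norm \eqref{def.ad}, of the type of Mather's adapted metrics \cite{Ma}, is contracted by the backward flow with constant one. We prove that it coincides exactly with $|e|_t$ on the vectors with $e_u=0$, which are the only ones needed to differentiate $R$ (Lemma \ref{lem.ad}).

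Finally, the Poisson equation gives no smoothing in $q$ uniformly in time, so a direct estimate of $\pa_qF$ leads to a growth like $\exp(t^{C\eps})$. Formula \eqref{def.r} writes $\pa_qg$ as a transverse divergence plus a remainder on which the transverse field has no forcing effect. This is in the spirit of the transported vector fields of Chemin \cite{Ch}.

Section \ref{sec2} collects the basic inequalities. Section \ref{sec3} treats the characteristics and the transport operator, and Section \ref{sec4} the field. Theorem \ref{thm.1} is proved in Section \ref{sec5}, and Theorem \ref{thm.2} in Section \ref{sec6}.

\subsection{Notations}

Constants $C$ and $c$ may depend on $s_0,s,L,\ell_0,\ka$. They do not depend on $\eps$, on time, on the order $n$ of differentiation, or on the bootstrap parameter $\eta$ below. We write $\La=1+\log t$ and use freely that $\La^k\leq Ct^{\de/8}$ for each fixed $k$. Note that $\de<1/16$. Lebesgue norms are written $\|\cdot\|_{L^1}$ and $\|\cdot\|_\infty$. For a nonnegative sequence $(\al_n)$, the sums $\|\al\|_p$ and $\|\al\|_p^\circ$ are defined as in \eqref{def.norm}, with $\al_n$ in place of $[\psi]_n$. The image of a density $G$ under a map $\Xi$ is denoted by $\Xi_\#G$.

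\section{Preliminaries}\label{sec2}

\subsection{Averages over Larmor orbits}

Let $G\geq0$ be bounded, compactly supported and axisymmetric on $\R^4$. Put
\[
R_\theta[G](z)=\int G(\CO_{-\theta}(z,u))\,du,\qquad M_\theta[G](\varrho)=\int_{|z|<\varrho}R_\theta[G]\,dz .
\]
Then $R_\theta[G]=(z_\theta)_\#G$ is radial, and its two-dimensional field is
\begin{equation}\label{def.F0}
F_\theta[G](z)=\mu\na_z\De_z^{-1}R_\theta[G]=\frac{\mu}{2\pi}M_\theta[G](|z|)\frac z{|z|^2}.
\end{equation}
Since $2z_\theta=e^{i\theta}(z-iu)+e^{-i\theta}(z+iu)$, Jensen's formula shows that the mean of $\log|2z_\theta|$ is $\log\max\{|z+iu|,|z-iu|\}$. Hence
\begin{equation}\label{def.U}
\begin{gathered}
\CU[G]=\frac1{2\pi}\int_0^{2\pi}\CU_\theta[G]\,d\theta,\\
\CU_\theta[G](\ze)=\big(-\sin\theta\,F_\theta[G],\ \cos\theta\,F_\theta[G]\big)(z_\theta(\ze)).
\end{gathered}
\end{equation}
The fields $\CU_\theta[G]$ are divergence free and commute with rotations. They also annihilate $\ell$, because $F_\theta[G](z)$ is parallel to $z$.

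\begin{lemma}\label{lem.av}
Let $G$ be as above, continuous, and supported in $\{|\ell|\leq\ell_*\}$. There is an absolute constant $C$ such that, whenever $\ell(\ze)\neq0$,
\[
\int_0^{2\pi}R_\theta[G](z_\theta(\ze))\,d\theta\leq C\Big(\frac{\ell_*\|G\|_{L^1}\|G\|_\infty}{|\ell(\ze)|}\Big)^{1/2},\qquad\int_0^{2\pi}\frac{d\theta}{|z_\theta(\ze)|^2}=\frac{2\pi}{|\ell(\ze)|}.
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Regard $\ze$ as the real $2\times2$ matrix with columns $z$ and $u$. Then $\ell=\det\ze$, and $z_\theta(\ze)=\ze n_\theta$ with $n_\theta=(\cos\theta,\sin\theta)^T$. Rotations about the axis act by left multiplication.

If $\varphi$ is homogeneous of degree $-2$ on $\R^2$ and $|\det S|=1$, polar coordinates give
\begin{equation}\label{hom}
\int_0^{2\pi}\varphi(Sn_\theta)\,d\theta=\int_0^{2\pi}\varphi(n_\theta)\,d\theta .
\end{equation}
Take $\varrho=|\ell(\ze)|^{1/2}$ and $S=\ze/\varrho$. The choice $\varphi(n)=|n|^{-2}$ proves the second assertion.

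For $n\in\R^2\setminus\{0\}$, let $R_n[G]$ be the image of $G$ under $\ze'\mapsto\ze'n$. The function $G^S(\ze')=G(\ze'S)$ satisfies the same hypotheses as $G$, with the same norms, and
\[
R_n[G](\ze n)=R_{Sn}[G^S](\varrho Sn).
\]
Since $n\mapsto R_n[G^S](\varrho n)$ is homogeneous of degree $-2$, \eqref{hom} reduces the first assertion to the case of the circular orbit $z_\theta(\ze)=\varrho n_\theta$.

\medskip
\noindent{\bf Step 2.} Put $N(\la)=\int_0^{2\pi}R_\theta[G](\sqrt\la\,n_\theta)\,d\theta$. Since $R_\theta[G]$ is radial, $\pi N$ is the image of $G(\ze')\,d\ze'd\theta$ under the map
\[
(\ze',\theta)\mapsto|z_\theta(\ze')|^2=A+(A^2-\ell'^2)^{1/2}\cos(2\theta-\theta_0).
\]
Here $A=|\ze'|^2/2$, $\ell'=\ell(\ze')$ and $\theta_0=\theta_0(\ze')$. Therefore, for almost every $\la>0$,
\[
N(\la)=\frac2\pi\int G\,K_\la\,d\ze',\qquad K_\la=(2A\la-\la^2-\ell'^2)^{-1/2},
\]
where $K_\la$ is set to zero when the bracket is not positive.

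Since $A\pm\ell'=|z'\mp iu'|^2/2$, the image of Lebesgue measure under $\ze'\mapsto(A,\ell')$ is a constant multiple of $dA\,d\ell'$ on $\{A\geq|\ell'|\}$. For fixed $\ell'$, the condition $K_\la>\al$ confines $A$ to an interval of length $1/(2\la\al^2)$. Thus $\{K_\la>\al,\ |\ell'|\leq\ell_*\}$ has measure at most $C\ell_*/(\la\al^2)$, and
\[
\int GK_\la\,d\ze'\leq\al\|G\|_{L^1}+\frac{C\ell_*}{\la\al}\|G\|_\infty .
\]
Optimizing in $\al$ gives $N(\la)\leq C(\ell_*\|G\|_{L^1}\|G\|_\infty/\la)^{1/2}$ for almost every $\la$. As $N$ is continuous, this holds at $\la=\varrho^2$.
\end{proof}

The next consequence is used only in Section \ref{sec6}.

\begin{lemma}\label{lem.st}
Let $G_1,G_2\geq0$ be bounded, axisymmetric and compactly supported in $\{|\ell|\leq\ell_1\}$. Assume that $G_i=(\Xi_i)_\#G_*$ for a common density $G_*$, with $|\Xi_1-\Xi_2|\leq d$. If $|\ze_1-\ze_2|\leq d$ and $|\ell|\geq\ell_0/2$ on the ball $B(\ze_1,8d)$, then
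\[
|\CU[G_1](\ze_1)-\CU[G_2](\ze_2)|\leq C\big(\|G_1\|_{L^1}+\|G_1\|_\infty\big)d .
\]
In particular, $\CU[G_1]$ is locally Lipschitz on $\{|\ell|>\ell_0/2\}$.
\end{lemma}

\begin{proof}
Write $z_i=z_\theta(\ze_i)$. The kernel of $z_\theta$ lies in $\{\ell=0\}$, so $|z_1|\geq8d$. The number $M_\theta[G_2](|z_2|)$ lies between $M_\theta[G_1](|z_1|-2d)$ and $M_\theta[G_1](|z_1|+2d)$. The corresponding annulus is covered by $C|z_1|/d$ rotated copies of the disc $B(z_1,4d)$. By \eqref{def.F0},
\[
|F_\theta[G_1](z_1)-F_\theta[G_2](z_2)|\leq\frac{Cd}{|z_1|^2}\|G_1\|_{L^1}+\frac Cd\int_{|y|\leq4d}R_\theta[G_1](z_1+e^{i\theta}y)\,dy .
\]
Now $z_1+e^{i\theta}y=z_\theta(\ze_1+(y,iy))$, and $\ze_1+(y,iy)\in B(\ze_1,8d)$. Integrate in $\theta$ and apply Lemma \ref{lem.av} for each $y$. If $G_1$ is not continuous, we apply that lemma to a radial mollification of $G_1$ and pass to the limit in the integrated inequality.
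\end{proof}

\subsection{The anisotropic Poisson equation}

Put $\na_t=(\na_z,t^{-1}\pa_q)$. The operator $\CG$ is given by
\[
\CG\varphi(z,q)=-\frac1{4\pi}\int_{\R^2\times\R}\frac{\varphi(z-z',q-y/t)}{(|z'|^2+y^2)^{1/2}}\,dz'dy .
\]

\begin{lemma}\label{lem.el}
Let $\varphi$ be smooth and supported in $\{|z|\leq C\La,\ |q|\leq C\}$. Then
\begin{gather}
\|\CG\varphi\|_\infty\leq C\La^3\|\varphi\|_\infty,\qquad\|\na_t\CG\varphi\|_\infty\leq C\La\|\varphi\|_\infty,\label{el.1}\\
\|\na_z\CG\varphi-\na_z\De_z^{-1}\varphi\|_\infty\leq C\La^2t^{-1}\|\pa_q\varphi\|_\infty,\label{el.2}\\
[\na_t^2\CG\varphi]_n\leq C\La\log(n+2)[\varphi]_n+C(n+1)^{-s}[\varphi]_{n+1}.\label{el.3}
\end{gather}
Consequently, $\|\na_t^2\CG\varphi\|_p\leq C\La\|\varphi\|_{p'}$ for fixed $p<p'$, and the same holds for $\|\cdot\|^\circ$.
\end{lemma}

\begin{proof}
We integrate first in $y$. For \eqref{el.1}, the variable $y$ ranges over an interval of length $Ct$. The resulting kernels $C\log(2+Ct/|z'|)$ and $C|z'|^{-1}$ are then integrated over a disc of radius $C\La$.

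For \eqref{el.2}, the $y$-integral of $z'(|z'|^2+y^2)^{-3/2}$ equals $2z'/|z'|^2$. We replace $\varphi(z-z',q-y/t)$ by $\varphi(z-z',q)$, with an error at most $|y|t^{-1}\|\pa_q\varphi\|_\infty$, and use $\int|y||z'|(|z'|^2+y^2)^{-3/2}dy=2$.

Finally, in the variables $(z,tq)$ the support of $\varphi$ lies in a ball of radius $Ct$. Splitting the singular integral at a radius $\vartheta\in(0,1]$ gives the classical bound
\[
\|\na_t^2\CG\varphi\|_\infty\leq C\big(1+\log(t/\vartheta)\big)\|\varphi\|_\infty+C\vartheta\|\na_t\varphi\|_\infty .
\]
Apply it to $\na^n\varphi[e_1,\dots,e_n]$, with constant vectors $e_i$ and $\vartheta=t^{-1}(n+1)^{-s}$. Since $[\na_t\varphi]_n\leq Ct^\de[\varphi]_{n+1}$, we obtain \eqref{el.3}.
\end{proof}

\subsection{Gevrey sums}

\begin{lemma}\label{lem.sum}
Let $p,p'\in\R$ be fixed, and let $\al,\be$ be nonnegative sequences. The sequences
\[
\Sigma_n=\sum_{k=0}^n\binom nk\al_k\be_{n-k},\qquad\CC_n=\sum_{k=2}^n\binom nk\al_k\be_{n-k+1}
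\]
satisfy
\begin{align}
\|\Sigma\|_p&\leq C\big(\|\al\|_p\|\be\|_{p'}+\|\al\|_{p'}\|\be\|_p\big),\label{sum.1}\\
\|\CC\|_p&\leq C\big(\|\al\|_0\|\be\|^\circ_{p+1}+\|\al\|_p\|\be\|_p^\circ\big).\label{sum.2}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{sum.1}, the coefficient of $(\al_k/k!^s)(\be_{n-k}/(n-k)!^s)$ is $(n+1)^p\binom nk^{1-s}$. Here $n+1$ is comparable to $\max\{k,n-k\}+1$, and $\binom nk\geq2^{\min\{k,n-k\}}$. Since $s>1$, the claim follows.

In \eqref{sum.2}, put $j=n-k+1$ and $i=\min\{j,k\}$. The coefficient of $(\al_k/k!^s)(\be_j/j!^s)$ is
\[
(n+1)^p\,j\,\Big(\frac{k!\,j!}{n!}\Big)^{s-1},\qquad\text{and}\qquad\frac{n!}{k!\,j!}\geq\frac{(2i-1)!}{i!^2}\geq\frac{2^i}{2i}.
\]
It is therefore at most $C(j+1)^{p+1}$ if $k\leq j$, and at most $C(k+1)^p(j+1)^p$ if $k>j$.
\end{proof}

\subsection{Local solutions}

The classical local theory \cite{Rein} is unaffected by the linear magnetic term. For smooth compactly supported data, it gives a unique smooth solution on a maximal interval $[1,T_*)$, and $T_*<\infty$ is possible only if the support becomes unbounded. Uniqueness preserves axisymmetry.

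\begin{lemma}\label{lem.loc}
Let $T<T_*$, and assume that $J$ has a positive lower bound on $[1,T]$. Then the derivatives of order $n$ of $g,\widetilde W,\xi,r,F,V$ are bounded by $C_T^{n+1}n!^{s_0}$ on $[1,T]$. In particular, $\CE$ and $\CD$ are finite and continuous on $[1,T]$.
\end{lemma}

\begin{proof}
Let $a_n=\|\na^n_{x,v}f\|_\infty$, in the operator norm. On $[1,T]$ we have $a_1\leq C_T$ and $\|\na^kE\|_\infty\leq C_Ta_k$. Differentiating \eqref{eq1} gives, for $n\geq2$,
\[
a_n'\leq C_Tna_n+C_T\sum_{k=2}^{n-1}\binom nka_ka_{n-k+1}.
\]
Put $y_n=(\vartheta e^{-At})^{n-1}a_n/n!^{s_0}$ and $Z=\sum_{n=2}^Ny_n$. With $j=n-k+1$, we have $\binom nk(k!j!/n!)^{s_0}\leq j$. Therefore
\[
Z'\leq(C_T+C_TZ-A/2)\sum_{n=2}^Nny_n .
\]
For $A$ large and $\vartheta$ small, $Z\leq1$ on $[1,T]$, uniformly in $N$. Thus $f$ and the field are Gevrey-$s_0$.

Gevrey classes are stable, with uniform bounds, under composition, under inversion of diffeomorphisms with bounded inverse derivative, and under solving ordinary differential equations on a finite time interval \cite{Ko1,Ko2}. This gives the bounds on $g,\widetilde W,\xi,r$.

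On $[1,T]$ the adapted norm is uniformly equivalent to the Euclidean norm. Along characteristics, this norm and each derivative of the unknowns are uniformly continuous in time. So each $[\,\cdot\,]_n$ is continuous. The series \eqref{def.norm} converge uniformly, because $s>s_0$.
\end{proof}

\section{Estimates along the characteristics}\label{sec3}

In Sections \ref{sec3} and \ref{sec4} and in Lemma \ref{lem.X}, we fix $T<T_*$ and a small $\eta\geq\eps$. We assume that on $[1,T]$,
\begin{equation}\label{apa}
\begin{gathered}
J\geq\tfrac14,\qquad\trn e\trn\leq4|e|_t\ \text{ for all }e,\qquad\CX(T)\leq\eta,\\
|\ze|\leq L_0+\La\ \text{ and }\ |q|\leq2L_0+1\ \text{ on }\operatorname{supp}g .
\end{gathered}
\end{equation}
Since $|\ell|\leq|z||u|$, we have $|z|\geq c/\La$ on the support of $g$. We write $F^0=\mu\na_z\De_z^{-1}R$, so that $R=R_t[P]$ and $F^0=F_t[P]$.

\subsection{Low-order bounds}

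\begin{lemma}\label{lem.low}
Under \eqref{apa}, it holds that
\begin{gather}
0\leq g\leq\eta,\qquad|\na_\ze^j\pa_q^kg|\leq C\eta\,t^{(j+3k-1/4)\de}\quad(1\leq j+k\leq2),\label{low.1}\\
|W|\leq L_0+\eta t^{1-\ga},\qquad|\na_XW\cdot e|\leq C\eta\,t^{1-\ga}|e|_t,\label{low.2}\\
|F|\leq C\eta\La^3,\qquad|\pa_qF|+|\na_z^2F|\leq C\eta\,t^{2\de},\label{low.3}\\
|F-F^0|+|\na_z(F-F^0)|\leq C\eta\,t^{-1+4\de},\label{low.4}\\
\int m\,d\ze\leq C\eta,\qquad|\pa_tP|\leq C\eta\,t^{-1+\de}.\label{low.5}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{low.1} and \eqref{low.2} are contained in \eqref{apa}. Integration in $(u,\om)$ costs a factor $C\La^2$. Hence \eqref{el.1} and \eqref{el.2} give \eqref{low.4} and the bounds on $F$ and $\na_z^2F$.

By \eqref{def.r},
\begin{equation}\label{qR}
\pa_qR=\int r\,du\,d\om-\dv_z\int g\,\xi_z\,du\,d\om .
\end{equation}
Thus $|\pa_qR|\leq C\eta\La^2t^{3\de/2}$, and \eqref{el.1} gives the bound on $\pa_qF$.

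Integrating \eqref{eq.g} in $\om$ yields
\begin{equation}\label{eq.m}
\pa_tm+u\cdot\na_zm+(-z+t^{-1}F)\cdot\na_um=-t^{-2}\pa_q\int gW\,d\om .
\end{equation}
The right-hand side is $O(\eta t^{-1-\ga+3\de})$ and is supported in $|\ze|\leq C\La$. This proves \eqref{low.5}.
\end{proof}

\begin{lemma}\label{lem.per}
Assume \eqref{apa}. Let $X(\tau)=(\ze(\tau),q(\tau))$ be any characteristic of $b$ in $\Omega$. If $[t_1,t_2]\subset[1,T]$ and $t_2-t_1\leq2\pi$, then
\begin{equation}\label{per}
\int_{t_1}^{t_2}\big(R+|F|+|\na_zF|\big)(\tau,z(\tau),q(\tau))\,d\tau\leq C\eta .
\end{equation}
Moreover, $J\geq1/2$, and on the support of $g$,
\begin{equation}\label{supp}
|\ze|\leq L_0+C\eta\La,\qquad|q|\leq2L_0+C\eta .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\La=1+\log t_1$. By \eqref{def.F0}, \eqref{low.4}, \eqref{low.5} and the vanishing of $R$ for $|z|<c/\La$,
\[
|F|+|\na_zF|\leq CR+C\eta+C\eta\min\{|z|^{-2},\La^2\}.
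\]
Put $\ze_*=\CO_{-t_1}\ze(t_1)$ and $G=P(t_1,\cdot,q(t_1))$. By Lemma \ref{lem.low}, on $[t_1,t_2]$,
\begin{gather*}
|z(\tau)-z_\tau(\ze_*)|\leq C\La^3/t_1,\qquad|q(\tau)-q(t_1)|\leq C/t_1,\\
\|P(\tau,\cdot,q(\tau))-G\|_\infty\leq C\eta\,t_1^{-1+3\de}.
\end{gather*}
The functions $R_\tau[G]$ and $\min\{|z|^{-2},\La^2\}$ have Lipschitz constants $C\eta\La^2t_1^\de$ and $2\La^3$. The integrand in \eqref{per} is therefore at most
\[
CR_\tau[G](z_\tau(\ze_*))+C\eta\,|z_\tau(\ze_*)|^{-2}+C\eta .
\]
Since $|\ell(\ze_*)|>\ell_0/2$ and $\|G\|_{L^1}+\|G\|_\infty\leq C\eta$, Lemma \ref{lem.av} gives \eqref{per}.

Finally, we have
\[
\Big|\frac{d}{d\tau}|\ze|\Big|\leq\frac{|F|}\tau,\qquad\dot q=\frac W{\tau^{2}},\qquad\frac d{d\tau}\log J=\frac{\pa_qW}{\tau^{2}}.
\]
The remaining claims follow from \eqref{per} and \eqref{low.2}.
\end{proof}

Set $\varkappa(t,X)=t^{-1}(R+|\na_zF|)(t,z,q)$. By \eqref{per}, along every characteristic,
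\begin{equation}\label{int.k}
\int_\tau^t\varkappa\leq C\eta\Big(\frac1\tau+\log\frac t\tau\Big).
\end{equation}

\subsection{The adapted norm}

Directly from \eqref{def.ad}, solutions of the linearized equation satisfy
\begin{equation}\label{contr}
\trn e(\tau)\trn\leq(\tau/t)^{\de/2}\trn e(t)\trn,\qquad\tau\leq t.
\end{equation}
Also $|\pi e|_t\leq\trn e\trn$ and $|e|_t\leq2\trn e\trn$.

\begin{lemma}\label{lem.ad}
Under \eqref{apa} with $\eta$ small, $\trn e\trn\leq2|e|_t$ for every $e$. If $e_u=0$, then $\trn e\trn=|e|_t$.
\end{lemma}

\begin{proof}
The linearized equation is
\[
\dot e_z=e_u,\qquad\dot e_u=-e_z+\tau^{-1}(\na_zF\,e_z+\pa_qF\,e_q),\qquad\dot e_q=\tau^{-2}\na_XW\cdot e .
\]
Normalize $|e|_t=1$. By \eqref{low.2} and \eqref{low.3}, the Lipschitz function $y(\tau)=|e(\tau)|_\tau$ satisfies, almost everywhere,
\[
y'\geq\Big(\frac{\de-C\eta}\tau-\varkappa\Big)y .
\]
With \eqref{int.k}, this gives $y(\tau)\leq e^{C\eta/\tau}(\tau/t)^{\de-C\eta}$. If $t-\tau\geq1$, then $1/\tau\leq2\log(t/\tau)$. So for small $\eta$,
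\[
y(\tau)\leq2(\tau/t)^{\de/2}\ \text{ for all }\tau\leq t,\qquad y(\tau)\leq(\tau/t)^{\de/2}\ \text{ if }t-\tau\geq1 .
\]
The first bound proves $\trn e\trn\leq2$.

Now let $e_u(t)=0$. It remains to show that $|\pi e(\tau)|_\tau\leq(\tau/t)^{\de/2}$ when $t-\tau\leq1$. By Duhamel's formula,
\[
e_z(\tau)=\cos(t-\tau)\,e_z(t)+\int_\tau^t\sin(\tau'-\tau)\,(\na_zF\,e_z+\pa_qF\,e_q)\,\frac{d\tau'}{\tau'} .
\]
We use $|\sin(\tau'-\tau)|\leq t-\tau$, together with \eqref{per}, \eqref{low.3} and $y\leq2$. For $e_q$ we use \eqref{low.2}. This gives
\[
\max\{t^\de|e_z(\tau)|,\ t^{3\de}|e_q(\tau)|\}\leq1+C\eta\frac{t-\tau}t\leq(t/\tau)^{C\eta}.
\]
Hence $|\pi e(\tau)|_\tau\leq(\tau/t)^{\de-C\eta}\leq(\tau/t)^{\de/2}$.
\end{proof}

The equality in Lemma \ref{lem.ad} shows that, for $\psi$ supported in $\operatorname{supp}g$,
\begin{equation}\label{avg}
\Big[\int\psi\,du\,d\om\Big]_n\leq C\La^2[\psi]_n,
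\end{equation}
with $C$ independent of $n$. In the other direction, $|\pi e|_t\leq\trn e\trn$ shows that $[\varphi]_n$ does not increase when $\varphi(t,z,q)$ is regarded as a function of $(t,X,\om)$. We also have
\begin{equation}\label{der}
\|\na_\ze\psi\|_p\leq Ct^\de\|\psi\|_{p+s}^\circ,\qquad\|\pa_q\psi\|_p\leq Ct^{3\de}\|\psi\|_{p+s}^\circ .
\end{equation}

\subsection{The transport operator}

Put $B_0=B_1=0$ and
\begin{equation}\label{def.B}
B_k=2t^{\de-1}[F]_k+2t^{3\de-2}[\widetilde W]_k,\qquad k\geq2 .
\end{equation}
By Lemma \ref{lem.ad}, $\trn\na^kb[e_1,\dots,e_k]\trn\leq B_k$ whenever $k\geq2$ and $\trn e_i\trn\leq1$.

\begin{lemma}\label{lem.tr}
Assume \eqref{apa} with $\eta$ small. Let $\psi$ be one of $g,\widetilde W,r,\xi$. Suppose that $D\psi=\mathbb A\psi+S$, where $\mathbb A$ is a constant skew-symmetric matrix, and that
\[
|\na^nS|_*\leq C\varkappa(t,X)[\psi]_n+S_n(t),\qquad n\geq0 .
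\]
Then, for fixed $p\in\R$ and $\be\leq-\de/4$,
\begin{multline}\label{tr}
\sup_{1\leq t\leq T}t^\be\|\psi\|_p+\int_1^Tt^\be\|\psi\|_{p+1}\frac{dt}t\leq C\|\psi(1)\|_p+C\int_1^Tt^\be\|(S_n)\|_p\,dt\\
+C\int_1^Tt^\be\big(\|B\|_0\|\psi\|_{p+1}^\circ+\|B\|_p\|\psi\|_p^\circ\big)\,dt .
\end{multline}
The same holds for $\be=\de/4$, with $\|\cdot\|^\circ$ in place of $\|\cdot\|$ on the left-hand side.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ solve the linearized equation along a characteristic. Then
\begin{multline}\label{tr.1}
\Big(\frac d{d\tau}-\mathbb A\Big)\na^n\psi[e_1,\dots,e_n]=\na^nS[e_1,\dots,e_n]\\
-\sum_{I\subset\{1,\dots,n\},\ |I|\geq2}\na^{n-|I|+1}\psi\big[\na^{|I|}b[e_I],\,e_{I^c}\big].
\end{multline}
Put
\[
x(t)=t^{n\de/2}[\psi]_n,\qquad y_n=S_n+\sum_{k=2}^n\binom nkB_k[\psi]_{n-k+1}.
\]
Let $j\geq1$ be an integer and $j\leq t\leq j+1$. By \eqref{contr}, \eqref{tr.1} and \eqref{per},
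\[
x(t)\leq x(j)+\frac{C\eta}j\sup_{[j,t]}x+\int_j^t\tau^{n\de/2}y_n\,d\tau .
\]
We absorb the middle term, which gives a factor $1+C\eta/j$, and iterate in $j$. For $C\eta\leq\de/8$, the result is
\[
[\psi]_n(t)\leq Ct^{-a_n}[\psi]_n(1)+C\int_1^t(\tau/t)^{a_n}y_n\,d\tau,\qquad a_n=\frac{n\de}2-\frac\de8 .
\]
We have $a_n-\be\geq(n+1)\de/16$ in both cases: for $\be\leq-\de/4$ and $n\geq0$, and for $\be=\de/4$ and $n\geq1$. Therefore
\[
\sup_{1\leq t\leq T}t^\be[\psi]_n+(n+1)\int_1^Tt^\be[\psi]_n\frac{dt}t\leq C[\psi]_n(1)+C\int_1^Tt^\be y_n\,dt .
\]
Multiply by $(n+1)^p/n!^s$, sum in $n$, and use \eqref{sum.2}.
\end{proof}

\section{Estimates on the field}\label{sec4}

Throughout this section \eqref{apa} holds with $\eta$ small.

\subsection{Estimate on $V$}

\begin{lemma}\label{lem.V}
It holds that $\|V\|_{s-1}\leq C\La^5t^{1-2\ga+3\de}\|g\|_1^\circ$.
\end{lemma}

\begin{proof}
Since $V=\mu\CG\pa_qR=\mu t\,(t^{-1}\pa_q)\CG R$, \eqref{el.1} gives
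\begin{equation}\label{V.1}
[V]_n\leq C\La^3\min\{t^{3\de}[R]_{n+1},\ t[R]_n\}.
\end{equation}
If $(n+1)^s\leq t$, we use the first bound and
\[
\frac{(n+1)^{s-1}}{n!^s}=(n+1)^{2s-2}\frac{n+1}{(n+1)!^s}\leq t^{2-2/s}\frac{n+1}{(n+1)!^s}.
\]
If $(n+1)^s>t$, then $n\geq1$. We use the second bound and $t(n+1)^{s-1}\leq t^{2-2/s}(n+1)$, which holds because $s<2$. Since $2-2/s=1-2\ga$, summation and \eqref{avg} complete the proof.
\end{proof}

\subsection{Estimate on the higher derivatives of $b$}

\begin{lemma}\label{lem.B}
It holds that $\|B\|_0\leq C\CE/t$ and $\|B\|_{s-1}\leq C\CD/t$.
\end{lemma}

\begin{proof}
For $k\geq2$, we have $[F]_k\leq t^{-\de}[\na_zF]_{k-1}+t^{-3\de}[\pa_qF]_{k-1}$. Thus, for $p\in\{0,s-1\}$,
\[
t\|B\|_p\leq C\|\na_zF\|_{p-s}^\circ+Ct^{-2\de}\|\pa_qF\|_{p-s}+Ct^{3\de-1}\|\widetilde W\|_{s-1}.
\]
The last term is at most $C\min\{\CE,\CD\}$. By Lemma \ref{lem.el} and \eqref{avg},
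\begin{equation}\label{zF}
\|\na_zF\|_{-1}^\circ\leq C\La^3\|g\|_0^\circ\leq C\La^3t^{-\de/4}\min\{\CE,\CD\}.
\end{equation}
Next we apply $\mu\na_z\CG$ to \eqref{qR}, and use Lemma \ref{lem.el}, \eqref{sum.1} and $\|g\|_0\leq1$. Since $-s<-1<1-s$,
\begin{align*}
\|\pa_qF\|_{-s}&\leq C\La^3(\|r\|_{-s}+\|\xi\|_{-1})\leq C\La^3t^{\de/2}\CE,\\
\|\pa_qF\|_{-1}&\leq C\La^3(\|r\|_{-1}+\|\xi\|_0)\leq C\La^3t^{\de/2}\CD .
\end{align*}
The lemma follows.
\end{proof}

\subsection{Estimate on the source of $\xi$}

The last bounds on $\pa_qF$ lose powers of $\La$, which cannot be afforded in \eqref{eq.xi}. We therefore isolate the leading part of $\pa_qF$, which is local.

\begin{lemma}\label{lem.xi}
The function $S=t^{-1}(\na_zF\,\xi_z+\pa_qF)$ satisfies $|\na^nS|_*\leq\varkappa[\xi]_n+S_n$, where
\[
t^{-\de/2}\|(S_n)\|_{-1}\leq Ct^{-1}\big(t^{-\de/4}\|r\|_{1-s}+\CE\CD\big).
\]
\end{lemma}

\begin{proof}
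{\bf Step 1.} Let $\Pi=z\otimes z/|z|^2$ and $\Fp=\int g\,\Pi\xi_z\,du\,d\om$. The vector field $\int g\,\xi_z\,du\,d\om$ commutes with the rotations of $z$. So its azimuthal part is divergence free, and its radial part $\Fp$ is curl free. Hence $\na_z\dv_z\Fp=\De_z\Fp$, and \eqref{qR} gives
\begin{equation}\label{qF}
\mu\,\pa_qF=-\Fp+t^{-2}\pa_q^2\CG\Fp+\na_z\CG\int r\,du\,d\om .
\end{equation}
On the support of $g$ we have $|z|\geq c/\La$, and hence $|\na^n\Pi|_*\leq n!(C\La t^{-\de})^n$. Since $s>1$ and $\La t^{-\de}\leq C$, \eqref{sum.1} yields
\begin{equation}\label{gPi}
\|g\Pi\|_0\leq C\CE,\qquad\|g\Pi\|_0^\circ\leq Ct^{-\de/4}\CE,\qquad\|\Fp\|_0\leq C\La^2\CE\|\xi\|_0 .
\end{equation}

\medskip
\noindent{\bf Step 2.} We differentiate $\na_zF\,\xi_z$ and $\Fp$ by Leibniz' rule. The terms in which all $n$ derivatives fall on $\xi$ are bounded by $|\na_zF|[\xi]_n$ and $R[\xi]_n$, respectively. For the second bound we use $g\geq0$ and the equality in Lemma \ref{lem.ad}. Thus the claimed pointwise inequality holds with
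\begin{multline*}
tS_n=\sum_{k=1}^n\binom nk\big([\na_zF]_k+C\La^2[g\Pi]_k\big)[\xi]_{n-k}\\
+\Big[\na_z\CG\int r\,du\,d\om\Big]_n+[t^{-2}\pa_q^2\CG\Fp]_n .
\end{multline*}
We estimate the three terms in $\|\cdot\|_{-1}$. By \eqref{sum.1}, \eqref{zF} and \eqref{gPi}, the first contributes at most $C\La^3t^{-\de/4}\CE\|\xi\|_{-1}$. By \eqref{el.1}, the second contributes at most $C\La^3\|r\|_{1-s}$.

For the third term we split the sum. If $n+1\leq t^{1/2}$, we use \eqref{el.1} in the form
\[
[t^{-2}\pa_q^2\CG\Fp]_n\leq C\La t^{-1+3\de}[\Fp]_{n+1}.
\]
If $n+1>t^{1/2}$, we use \eqref{el.3}. This gives
\[
\|t^{-2}\pa_q^2\CG\Fp\|_{-1}\leq C\La\big(t^{-1+3\de+(s-1)/2}+t^{-1/4}\big)\|\Fp\|_0\leq C\La^3t^{-1/4}\CE\|\xi\|_0 .
\]
Adding the three bounds proves the lemma.
\end{proof}

\section{A priori estimates and global existence}\label{sec5}

\begin{lemma}\label{lem.X}
There is a constant $C_0$, independent of $\eta$, $\eps$ and $T$, such that \eqref{apa} with $\eta$ small implies \eqref{est.X}.
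\end{lemma}

\begin{proof}
We apply Lemma \ref{lem.tr} to $g,\widetilde W,r,\xi$, with $(p,\be)$ equal to
\[
(0,\de/4),\qquad(s-1,\ga-1),\qquad(-s,-\de/4),\qquad(-1,-\de/2),
\]
respectively. Denote the left-hand sides of \eqref{tr} by $\CX_g,\CX_W,\CX_r,\CX_\xi$. Since $[g]_0\leq4\eps$, it suffices to bound these four quantities.

By \eqref{data} and $s>s_0$, the initial terms are at most $C\eps$. In each case $p\leq s-1$, so Lemma \ref{lem.B} bounds the last integral in \eqref{tr} by
\[
C\int_1^T\CE\CD\,\frac{dt}t\leq C\CX^2 .
\]
It remains to estimate the sources.

\medskip
\noindent{\bf Step 1.} For $g$, \eqref{sum.1} and \eqref{der} give
\[
t^{\de/4}\|t^{-2}g\,\pa_qW\|_0\leq Ct^{-2+4\de}\|g\|_0\|\widetilde W\|_s\leq Ct^{-1-\ga+4\de}\CE\CD .
\]
For $\widetilde W$, Lemma \ref{lem.V} gives
\[
t^{\ga-1}\|t^{-1}V\|_{s-1}\leq Ct^{-1}\La^5t^{-\ga+3\de}\|g\|_1^\circ .
\]
Since $8\de\leq\ga$, we obtain
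\begin{equation}\label{X.1}
\CX_g\leq C\eps+C\CX^2,\qquad\CX_W\leq C\CX_g+C\CX^2 .
\end{equation}

\medskip
\noindent{\bf Step 2.} We derive the equation for $r$. Let $\CT\psi=\pa_t\psi+\dv_X(b\psi)=D\psi+t^{-2}\psi\,\pa_qW$, and write $b=(b_\ze,t^{-2}W)$. Then $\CT g=0$, and \eqref{eq.xi} says that $D\xi=\xi\cdot\na_\ze b_\ze+\pa_qb_\ze$. Hence
\begin{align*}
\CT\pa_qg&=-\dv_\ze(g\,\pa_qb_\ze)-t^{-2}\pa_q(g\,\pa_qW),\\
\CT\dv_\ze(g\xi)&=\dv_\ze(gD\xi)-\dv_X(g\,\xi\cdot\na_\ze b)\\
&=\dv_\ze(g\,\pa_qb_\ze)-t^{-2}\pa_q(g\,\xi\cdot\na_\ze W).
\end{align*}
The terms containing $\pa_qb_\ze$ cancel in the sum. Therefore
\[
Dr=-t^{-2}r\,\pa_qW-t^{-2}\pa_q\big(g\,\pa_qW+g\,\xi\cdot\na_\ze W\big),\qquad r|_{t=1}=\pa_qh_1 .
\]
By \eqref{sum.1} and \eqref{der},
\begin{align*}
\|r\,\pa_qW\|_{-s}+\|g\,\pa_qW\|_0&\leq Ct^{3\de}(\|r\|_{-s}+\|g\|_0)\|\widetilde W\|_s\leq Ct^{1-\ga+4\de}\CE\CD,\\
\|g\,\xi\cdot\na_\ze W\|_0&\leq Ct^\de\big(\|\xi\|_0\|\widetilde W\|_{s-1}+\|\xi\|_{-1}\|\widetilde W\|_s\big)\leq Ct^{1-\ga+2\de}\CE\CD .
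\end{align*}
Using \eqref{der} once more, we get $\|Dr\|_{-s}\leq Ct^{-1-\ga+7\de}\CE\CD$. Together with Lemma \ref{lem.xi}, this gives
\begin{equation}\label{X.2}
\CX_r\leq C\eps+C\CX^2,\qquad\CX_\xi\leq C\CX_r+C\CX^2 .
\end{equation}
Estimates \eqref{X.1} and \eqref{X.2} imply \eqref{est.X}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm.1}.}
Enlarge $C_0\geq1$ so that $\CX(1)\leq C_0\eps$, and take $\eta=4C_0\eps$. The conditions \eqref{apa} hold with room to spare at $T=1$. The quantities involved depend continuously on $T$, by Lemma \ref{lem.loc}. If $\eps_0$ is small, Lemmas \ref{lem.per}, \ref{lem.ad} and \ref{lem.X} improve each of these conditions strictly. So \eqref{apa} holds for all $T<T_*$.

By \eqref{supp} and \eqref{low.2}, the support of $f$ stays bounded on bounded time intervals. Hence $T_*=\infty$, and all the preceding estimates hold for $t\geq1$ with $\eta=C\eps$.

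We return to the original variables, recalling that $8\de\leq\ka$. Estimate \eqref{thm.1.1} follows from \eqref{low.5}, \eqref{low.1} and \eqref{supp}. In \eqref{def.F0} we have
\[
M_t[P](|z|)\leq C\eps\min\{1,\ |z|^2(1+\eps\log t)^2\}.
\]
Together with \eqref{low.4}, this gives the bound on $E_\perp$. By \eqref{avg},
\[
[R]_n\leq C\eps\La^2t^{-\de/4}n!^s,\qquad n\geq1,
\]
which proves \eqref{thm.1.3}.

By \eqref{V.1}, we also have $[V]_0+[V]_1\leq C\eps t^{3\de}$. This gives the bound on $E_3$. For $n\leq1$ the sum in \eqref{tr.1} is empty, so \eqref{eq.g} and \eqref{contr} give
\begin{equation}\label{W.low}
[\widetilde W]_0+[\widetilde W]_1\leq C\eps\,t^{3\de}.
\end{equation}
Since $v_3=q+w/t$, \eqref{supp} and \eqref{W.low} imply \eqref{thm.1.4}. Finally, \eqref{thm.1.5} follows from \eqref{per}, the bounds on $V$ and $\pa_qF$, and the identity $\pa_{x_3}E_3=\mu\rho-\dv_{x_\perp}E_\perp$. \qed

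\section{Large-time behavior}\label{sec6}

\noindent{\bf Proof of Theorem \ref{thm.2}.}
Fix $q$ and drop it from the notation where possible. All constants are independent of $q$. Put $\nu=1-7\de>1/2$. The proof has three steps.

\medskip
\noindent{\bf Step 1.} {\it Transport at fixed $q$.} Let $\Xi_t$ be the flow, with $\Xi_1$ the identity, of
\[
\dot\ze=t^{-1}(-\sin t\,F,\ \cos t\,F)(t,z_t(\ze),q).
\]
It preserves Lebesgue measure and $\ell$, and it commutes with rotations. By \eqref{eq.m}, \eqref{low.1} and \eqref{W.low},
\begin{equation}\label{as.1}
\Big|\frac d{dt}P(t,\Xi_t\ze)\Big|\leq C\eps\,t^{-2+6\de}.
\end{equation}
We claim that $P(t,\Xi_t\,\cdot)$ is supported in the fixed compact set
\[
\CS=\{|\ze|\leq L_0+1,\ \ell_0\leq|\ell|\leq\ell_1\}.
\]
Suppose that $P(t,\Xi_t\ze)>0$. Then some characteristic $(\ze(\tau),q(\tau))$ in the support of $g$ passes through $(\CO_t\Xi_t\ze,q)$ at time $t$. By \eqref{W.low}, $|q(\tau)-q|\leq C\tau^{-1+3\de}$ for $\tau\leq t$. By \eqref{low.3}, the distance $d(\tau)=|\CO_\tau\Xi_\tau\ze-\ze(\tau)|$ satisfies
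\[
|d'|\leq\varkappa d+C\eps\tau^{-1+2\de}d^2+C\eps\tau^{-2+5\de},\qquad d(t)=0,
\]
where $\varkappa$ is evaluated along that characteristic. Going backward from $t$, as long as $d\leq\tau^{-1/2}$, Gronwall's inequality and \eqref{int.k} give $d(\tau)\leq C\eps\tau^{-1+5\de}$. By continuity, this holds down to $\tau=1$, which proves the claim.

By \eqref{as.1}, $P(t,\Xi_t\,\cdot)$ converges uniformly to an axisymmetric function $P_\infty$, supported in $\CS$, with $0\leq P_\infty\leq C\eps$. The density $G^0(t)=(\Xi_t)_\#P_\infty$ satisfies
\begin{equation}\label{as.2}
\|P(t)-G^0(t)\|_\infty+\|P(t)-G^0(t)\|_{L^1}\leq C\eps\,t^{-1+6\de}.
\end{equation}
By \eqref{low.3}, we also have $\Xi_t\CS\subset\{|\ze|\leq C\La^4\}$.

\medskip
\noindent{\bf Step 2.} {\it Averaging.} By \eqref{low.4},
\[
\dot\Xi_\tau=\tau^{-1}\CU_\tau[P(\tau)](\Xi_\tau)+O(\eps\tau^{-2+4\de}).
\]
On functions supported in $\{|\ze|\leq C\La^4\}$, the linear map $G\mapsto\CU_\theta[G]$ is bounded on $L^\infty$, with norm at most $C\La^{12}$. By \eqref{def.F0}, $\CU_\theta[P(t)]$ has Lipschitz constant at most $C\eps\La^2$.

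Let $t\leq\tau\leq t+2\pi$, and let $\theta$ be arbitrary. Using these facts with \eqref{low.3}, \eqref{low.5} and \eqref{as.2}, we see that on $\CS$ both $\CU_\theta[P(\tau)](\Xi_\tau)$ and $\CU_\theta[G^0(\tau)](\Xi_\tau)$ are equal to
\[
\CU_\theta[P(t)](\Xi_t)+O(\eps t^{-\nu}).
\]
By \eqref{def.U}, the two quantities
\[
\Xi_{t+2\pi}-\Xi_t\qquad\text{and}\qquad\int_t^{t+2\pi}\CU[G^0(\tau)](\Xi_\tau)\,\frac{d\tau}\tau
\]
therefore both equal $2\pi t^{-1}\CU[P(t)](\Xi_t)+O(\eps t^{-1-\nu})$. We sum over consecutive periods. An incomplete period contributes only $O(\eps t^{-\nu})$. Hence, on $\CS$,
\begin{equation}\label{as.3}
\Big|\Xi_T-\Xi_t-\int_t^T\CU[G^0(\tau)](\Xi_\tau)\,\frac{d\tau}\tau\Big|\leq C_1\eps\,t^{-\nu},\qquad1\leq t\leq T .
\end{equation}

\medskip
\noindent{\bf Step 3.} {\it Construction of $G_q$.} Fix $T$, and set $\Xi^0=\Xi$. Define recursively, on $[1,T]\times\CS$,
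\[
\dot\Xi_t^{k+1}=t^{-1}\CU[G^k(t)](\Xi_t^{k+1}),\qquad\Xi_T^{k+1}=\Xi_T,\qquad G^{k+1}(t)=(\Xi_t^{k+1})_\#P_\infty .
\]
By Lemma \ref{lem.st} and the remarks after \eqref{def.U}, each $\Xi_t^k$ is injective, commutes with rotations, and preserves measure and $\ell$. Thus each $G^k(t)$ is axisymmetric and has the same $L^1$ and $L^\infty$ norms as $P_\infty$.

Let $N(\cdot)=\sup_{[1,T]\times\CS}t^\nu|\cdot|$. At points within distance $C\eps t^{-\nu}$ of $\Xi_t\CS$,
\[
|\ell|\geq\ell_0-C\eps t^{-\nu}\La^4>\ell_0/2 .
\]
So Lemma \ref{lem.st} applies, with constant $C\eps$, as long as the iterates remain at such a distance from $\Xi$. Together with \eqref{as.3}, it gives
\begin{align*}
N(\Xi^{k+1}-\Xi)&\leq C_1\eps+C\eps\big(N(\Xi^{k+1}-\Xi)+N(\Xi^k-\Xi)\big),\\
N(\Xi^{k+1}-\Xi^k)&\leq C\eps\big(N(\Xi^{k+1}-\Xi^k)+N(\Xi^k-\Xi^{k-1})\big),
\end{align*}
the second for $k\geq1$. Induction on $k$ and a continuity argument backward from $T$ show that $N(\Xi^k-\Xi)\leq2C_1\eps$ for all $k$. The iteration is then a contraction.

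We next compare $G^k$ with $P$. For $\ze\in\CS$, \eqref{as.1} and \eqref{low.1} give
\[
G^k(t,\Xi_t^k\ze)=P_\infty(\ze)\leq P(t,\Xi_t\ze)+C\eps t^{-1+6\de}\leq P(t,\Xi_t^k\ze)+C\eps t^{\de-\nu}.
\]
The support of $G^k(t)$ has measure at most $|\CS|$, and $P\geq0$. So the positive part of $G^k(t)-P(t)$ has integral at most $C\eps t^{\de-\nu}$. The masses of $G^k(t)$ and $P(t)$ differ by at most $C\eps t^{-1+6\de}$, by \eqref{as.2}. Therefore
\begin{equation}\label{as.4}
\|G^k(t)-P(t)\|_{L^1}\leq C\eps\,t^{-1+8\de}.
\end{equation}

Let $\Xi^{(T)}$ be the limit of $\Xi^k$, and put $G^{(T)}(t)=(\Xi^{(T)}_t)_\#P_\infty$. This is the weak limit of $G^k(t)$, so it inherits \eqref{as.4} and the $L^1\cap L^\infty$ bounds. By Lemma \ref{lem.st},
\begin{equation}\label{as.5}
\dot\Xi^{(T)}_t=t^{-1}\CU[G^{(T)}(t)](\Xi^{(T)}_t).
\end{equation}
For $t\leq T<T'$, the same lemma and Gronwall's inequality give
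\[
\sup_\CS|\Xi_t^{(T)}-\Xi_t^{(T')}|\leq C\eps\,T^{-\nu}(T/t)^{C\eps}.
\]
Since $C\eps<\nu$, the maps $\Xi^{(T)}$ converge locally uniformly as $T\to\infty$, to a limit $\Xi^\infty$. Define
\[
G_q(\log t)=(\Xi_t^\infty)_\#P_\infty .
\]
The bounds, \eqref{as.4} and \eqref{as.5} pass to the limit as before. Hence $G_q$ is transported by the flow of $\CU[G_q]$ in the time $\si=\log t$, and it satisfies \eqref{thm.2.1} because $8\de\leq\ka$. The last assertion of the theorem follows from $t\int\rho(t,x_\perp,tq)\,dx_\perp=\int P(t,\ze,q)\,d\ze$. \qed

\begin{thebibliography}{99}

\bibitem{BEH} A.~Baradat, L.~Ertzbischoff and D.~Han-Kwan, Multiphasic formulation of Vlasov equations and applications, arXiv:2609.12659.

\bibitem{BD} C.~Bardos and P.~Degond, Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 2} (1985), 101--118.

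\bibitem{BMM} J.~Bedrossian, N.~Masmoudi and C.~Mouhot, Landau damping: paraproducts and Gevrey regularity, {\it Ann. PDE} {\bf 2} (2016), Art.~4.

\bibitem{BGIJ} I.~Ben Porat, A.~Gagnebin, M.~Iacobelli and J.~Junn\'e, Propagation of velocity moments for the magnetized Vlasov-Poisson system with space-time dependent magnetic fields, arXiv:2510.22753.

\bibitem{BVV} L.~Bigorgne, A.~Velozo Ruiz and R.~Velozo Ruiz, Modified scattering of small data solutions to the Vlasov-Poisson system with a trapping potential, arXiv:2310.17424.

\bibitem{BV} L.~Bigorgne and R.~Velozo Ruiz, Late-time asymptotics of small data solutions for the Vlasov-Poisson system, arXiv:2404.05812.

\bibitem{BFH} M.~Bostan, A.~Finot and M.~Hauray, The effective Vlasov-Poisson system for strongly magnetized plasmas, arXiv:1511.00169.

\bibitem{Ch} J.-Y.~Chemin, Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 26} (1993), 517--542.

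\bibitem{CK} S.-H.~Choi and S.~Kwon, Modified scattering for the Vlasov-Poisson system, {\it Nonlinearity} {\bf 29} (2016), 2755--2774.

\bibitem{DYZ} R.-J.~Duan, T.~Yang and H.-J.~Zhao, The Vlasov-Poisson-Boltzmann system for soft potentials, {\it Math. Models Methods Appl. Sci.} {\bf 23} (2013), 979--1028.

\bibitem{FS} E.~Fr\'enod and E.~Sonnendr\"ucker, The finite Larmor radius approximation, {\it SIAM J. Math. Anal.} {\bf 32} (2001), 1227--1247.

\bibitem{Gr} E.~Grenier, Oscillations in quasineutral plasmas, {\it Comm. Partial Differential Equations} {\bf 21} (1996), 363--394.

\bibitem{HPTV} Z.~Hani, B.~Pausader, N.~Tzvetkov and N.~Visciglia, Modified scattering for the cubic Schr\"odinger equation on product spaces and applications, arXiv:1311.2275.

\bibitem{HT} Z.~Hani and L.~Thomann, Asymptotic behavior of the nonlinear Schr\"odinger equation with harmonic trapping, arXiv:1408.6213.

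\bibitem{Hu} W.~Huang, Asymptotic behavior of the one-dimensional Vlasov-Poisson system with a repulsive harmonic potential, arXiv:2610.02551.

\bibitem{IRW} M.~Iacobelli, S.~Rossi and K.~Widmayer, On the stability of vacuum in the screened Vlasov-Poisson equation, arXiv:2410.17978.

\bibitem{IPWW} A.~D.~Ionescu, B.~Pausader, X.~Wang and K.~Widmayer, On the asymptotic behavior of solutions to the Vlasov-Poisson system, arXiv:2005.03617.

\bibitem{Ko1} H.~Komatsu, The implicit function theorem for ultradifferentiable mappings, {\it Proc. Japan Acad. Ser. A} {\bf 55} (1979), 69--72.

\bibitem{Ko2} H.~Komatsu, Ultradifferentiability of solutions of ordinary differential equations, {\it Proc. Japan Acad. Ser. A} {\bf 56} (1980), 137--142.

\bibitem{KV} I.~Kukavica and V.~Vicol, On the analyticity and Gevrey class regularity up to the boundary for the Euler equations, arXiv:1007.2012.

\bibitem{Ma} J.~N.~Mather, Characterization of Anosov diffeomorphisms, {\it Indag. Math.} {\bf 30} (1968), 479--483.

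\bibitem{Re} A.~Rege, The Vlasov-Poisson system with a uniform magnetic field: propagation of moments and regularity, arXiv:2011.15006.

\bibitem{Rein} G.~Rein, Collisionless kinetic equations from astrophysics: the Vlasov-Poisson system, in {\it Handbook of Differential Equations: Evolutionary Equations}, Vol.~III, Elsevier, 2007, 383--476.

\bibitem{We} D.~Wei, Nonlinear stability of the one dimensional screened Vlasov Poisson equation, arXiv:2411.13798.

\end{thebibliography}

\end{document}
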